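\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\vs}{vs}
\DeclareMathOperator{\ivs}{ivs}
\DeclareMathOperator{\exc}{exc}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\I}{\mathcal I}

\title{When complete bipartite graphs are the only obstruction to an independent transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How far below $2\Delta$ can the block size in Haxell's independent transversal theorem be taken before anything other than a complete bipartite graph gets in the way? We show that the answer is $7\Delta/4$. If a graph of maximum degree $\Delta$ is partitioned into blocks of size at least $k\ge(7\Delta-1)/4$, then it has an independent transversal unless it contains a complete bipartite subgraph on more than $k$ vertices. This holds for every $\Delta$, and blow-ups of the $7$-cycle show that the range is best possible for every $\Delta\ge4$. We also determine how much complete bipartite structure is forced. The case $k=2\Delta-1$ is a theorem of Aharoni, Holzman, Howard and Spr\"ussel.
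\end{abstract}

\section{Introduction}

Suppose that the vertices of a graph $G$ are partitioned into \textit{blocks}. When is there an \textit{independent transversal}, that is, an independent set with exactly one vertex in each block? Confirming a conjecture of Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES75}, Haxell~\cite{Hax01} proved that there is one whenever every block has at least $2\Delta(G)$ vertices. This is the standard tool for destroying many dense subgraphs at once by removing an independent set. A variant of it gives King's theorem on hitting all maximum cliques~\cite{King11}, and it is the last step in the proof by Cambie, Haslegrave and Kang~\cite{CHK} that removing an independent set is the cheapest way to reduce a chromatic number close to the maximum degree.

The bound $2\Delta$ is tight, by constructions of Jin~\cite{Jin92} and Yuster~\cite{Yus97} when $\Delta$ is a power of two, and of Szab\'o and Tardos~\cite{ST06} in general. These are disjoint unions of complete bipartite graphs. So too are the conflicts between clauses in the unsatisfiable formulas which are used in~\cite{CHK} to match King's bound. Aharoni, Holzman, Howard and Spr\"ussel~\cite{AHHS15} explained this with an analogue of Brooks' theorem: for $\Delta\ge3$, a graph with blocks of size $2\Delta-1$ and no independent transversal contains $2\Delta-1$ disjoint copies of $K_{\Delta,\Delta}$. For smaller blocks, Haxell and Szab\'o~\cite{HS06} found complete bipartite structure when the block size is nearly extremal for the given number of blocks. Haxell and Wdowinski~\cite{HW1} proved an approximate stability theorem for any number of blocks, which finds many subgraphs that are close to being complete bipartite.

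Brooks' theorem itself has an exact stability form. Molloy and Reed~\cite{MR14} showed that, for large $\Delta$, a chromatic number within about $\sqrt\Delta$ of the maximum degree is always due to a subgraph on at most $\Delta+1$ vertices, and that this stops being true beyond that range. We consider the corresponding problem for Haxell's theorem. By a \textit{biclique} we mean a complete bipartite subgraph, not necessarily induced, with both sides non-empty. Disjoint copies of any biclique on $k+1$ vertices can be partitioned into blocks of size $k$ with no independent transversal, so such bicliques have to be excluded.

\begin{question}\label{q:main}
For which $k$ is it true that every graph of maximum degree $\Delta$ with no biclique on more than $k$ vertices has an independent transversal, for every partition into blocks of size at least $k$?
\end{question}

In contrast to the situation for colouring, the range turns out to have length linear in $\Delta$. We find its endpoint exactly, and $\Delta$ need not be large. Define the threshold function $f(\Delta,\beta)$ to be the least $k$ such that blocks of size at least $k$ guarantee an independent transversal in every graph of maximum degree at most $\Delta$ whose bicliques have at most $\beta$ vertices. Haxell's theorem and its tightness say that $f(\Delta,2\Delta)=2\Delta$. The next theorem collects our results.

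\begin{theorem}\label{thm:summary}
Let $\Delta\ge2$ and write $k_\Delta=\lceil(7\Delta-1)/4\rceil$.
\begin{enumerate}
\item Let $k\ge k_\Delta$ be an integer, and let $G$ be a graph of maximum degree at most $\Delta$, partitioned into blocks of size at least $k$. If there is no independent transversal, then $G$ contains vertex-disjoint bicliques $B_1,\ldots,B_r$, each on more than $k$ vertices, such that
\[\sum_{i=1}^r\bigl(\abs{B_i}-k\bigr)\ge k.\]
\item For $k_\Delta\le k<2\Delta$, the right-hand side above cannot be increased.
\item $f(\Delta,\beta)=\max\{\beta,k_\Delta\}$ for every integer $\beta$ with $\lceil3\Delta/2\rceil\le\beta\le2\Delta$.
\end{enumerate}
\end{theorem}

Thus the statement in Question~\ref{q:main} holds for all $k\ge k_\Delta$. It fails for $k=k_\Delta-1$ whenever $\Delta\ge4$, since then $k_\Delta-1\ge\lceil3\Delta/2\rceil$. Taking $k=2\Delta-1$ in the first part recovers the theorem of Aharoni et al., and their condition $\Delta\ge3$ is just the inequality $2\Delta-1\ge k_\Delta$.

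We work with the connectivity of the independence complex, following Aharoni and Haxell~\cite{AH00} and Meshulam~\cite{Mes01,Mes03}. Meshulam's edge recursion was previously used to prove stability results by Haxell and Narins~\cite{HN18} and by Haxell and Wdowinski~\cite{HW1}, and averaging over several steps of the recursion is an idea from that line of work. Here we use the recursion in two different ways. First, two steps of it show that, in a minimal counterexample, vertices with more than $\Delta/2$ common neighbours have identical neighbourhoods. This disposes of every subgraph which is nearly, but not exactly, a large complete bipartite component, and is what makes the result exact. Second, the remaining graphs are handled by an induction which counts edges as well as vertices, in the spirit of Shearer's argument for the independence number~\cite{She83}. Both steps are tight at $7\Delta/4$.

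Section~\ref{sec:upper} contains the upper bound and Section~\ref{sec:lower} the matching constructions. In Section~\ref{sec:cliques} we apply the result to hitting maximum cliques below King's threshold, and in Section~\ref{sec:wrapup} we assemble the proof of Theorem~\ref{thm:summary}.

\section{An exact upper bound}\label{sec:upper}

All graphs are finite and simple. We write $\abs G$ and $e(G)$ for the numbers of vertices and edges of $G$, and $z_+=\max\{z,0\}$. Throughout, $\Delta$ is a positive integer and
\[h=\lfloor\Delta/2\rfloor,\qquad g=\lceil\Delta/2\rceil.\]
Note that $k_\Delta$ is the least integer $k$ with $2k\ge3\Delta+h$.

Let $\I(G)$ be the simplicial complex of independent sets of $G$. Let $\eta(G)$ be the least $j\ge0$ for which the reduced homology group $\widetilde H_{j-1}(\I(G);\mathbb Q)$ is non-zero, with $\eta(G)=\infty$ if there is no such $j$. For a real number $k>0$, let $\exc_k(G)$ be the maximum of $\sum_i(\abs{B_i}-k)$ over all families of vertex-disjoint bicliques $B_i$ in $G$, including the empty family. This quantity is non-negative, is additive over components, and does not increase on passing to a subgraph. Our main result is the following.

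\begin{theorem}\label{thm:main}
Let $k$ be a real number with $2k\ge3\Delta+h$. Then every graph $G$ of maximum degree at most $\Delta$ satisfies
\[\eta(G)\ge\frac{\abs G-\exc_k(G)}{k}.\]
\end{theorem}

The link to transversals is the topological form of Hall's theorem, which we use in its homological version.

\begin{theorem}[\cite{AH00,Mes01}]\label{thm:hall}
Let $V_1,\ldots,V_m$ partition the vertices of a graph $G$. If
$\eta\bigl(G\bigl[\bigcup_{j\in J}V_j\bigr]\bigr)\ge\abs J$
for every non-empty $J\subseteq\{1,\ldots,m\}$, then there is an independent transversal.
\end{theorem}

We also need some standard properties of $\eta$. For an edge $e=uv$, write $G-e$ for the graph obtained by deleting this edge. Write $G*e$ for the graph obtained by deleting all the vertices of $N(u)\cup N(v)$, a set which includes $u$ and $v$.

\begin{lemma}[see \cite{Mes03}]\label{lem:eta}
The following hold.
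\begin{enumerate}
\item[(a)] The graph with no vertices has $\eta=0$, and every other graph has $\eta\ge1$. A graph with an isolated vertex has $\eta=\infty$.
\item[(b)] If $G$ is the disjoint union of $G_1$ and $G_2$, then $\eta(G)=\eta(G_1)+\eta(G_2)$.
\item[(c)] For every edge $e$ of $G$ we have $\eta(G)\ge\min\{\eta(G-e),\,\eta(G*e)+1\}$.
\end{enumerate}
\end{lemma}

Indeed, an isolated vertex makes $\I(G)$ a cone, (b) is the K\"unneth formula for joins, and (c) comes from the exact sequence $\widetilde H_{i-1}(\I(G*e))\to\widetilde H_i(\I(G))\to\widetilde H_i(\I(G-e))$.

Call a graph \textit{thin} if it has maximum degree at most $\Delta$ and, for every vertex $v$, at most $h$ vertices $z$ satisfy $\abs{N(z)\cap N(v)}>h$. Here $z=v$ is allowed. Every subgraph of a thin graph is thin. We deal with thin graphs first.

\begin{proposition}\label{prop:thin}
Every thin graph $H$ satisfies
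\[\eta(H)\ge\Psi(H):=\frac{(\Delta+g)\abs H-e(H)}{2\Delta^2-h^2}.\]
In particular, $\eta(H)\ge2\abs H/(3\Delta+h)$.
\end{proposition}

\begin{proof}
We prove the first statement by induction on $e(H)$. If there are no edges, it follows from Lemma~\ref{lem:eta}(a). Otherwise $\Psi(H-e)>\Psi(H)$ for every edge $e$, so by Lemma~\ref{lem:eta}(c) it suffices to find one edge $e$ with $\Psi(H*e)\ge\Psi(H)-1$.

Choose $e=uv$ to minimise
\[d(u)+d(v)-\tfrac12\abs{N(u)\cap N(v)},\]
where degrees and neighbourhoods are taken in $H$. Put
\[A=N(u)\setminus N(v),\qquad B=N(v)\setminus N(u),\qquad C=N(u)\cap N(v),\]
and denote their sizes by $a$, $b$ and $c$. By symmetry we may assume $a\ge b$. Let $m$ be the number of edges with at least one end in $A\cup B\cup C$. We have to show that
\begin{equation}\label{eq:goal}
E:=(\Delta+g)(a+b+c)-m-(2\Delta^2-h^2)\le0.
\end{equation}

\begin{claim}\label{clm:edges}
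We have $m\ge ab+(a-h)_+(b-h)_++c(a+b/2)$.
\end{claim}

\begin{poc}
Comparing $uv$ with the edges $uz$ and $vz$ gives
\begin{align*}
d(z)-\tfrac12\abs{N(z)\cap N(u)}&\ge d(v)-c/2=b+c/2&&\text{for }z\in N(u),\\
d(z)-\tfrac12\abs{N(z)\cap N(v)}&\ge d(u)-c/2=a+c/2&&\text{for }z\in N(v).
\end{align*}
In particular, $d(z)\ge a$ for $z\in C$. Hence the sum
\[S=\sum_{z\in A}\Bigl(d(z)-\tfrac12\abs{N(z)\cap N(u)}\Bigr)+\sum_{z\in B}\Bigl(d(z)-\tfrac12\abs{N(z)\cap N(v)}\Bigr)+\sum_{z\in C}\tfrac12d(z)\]
satisfies $S\ge a(b+c/2)+b(a+c/2)+ca/2=2ab+c(a+b/2)$.

Now consider what each edge contributes to $S$. An edge inside $A\cup C$ or inside $B\cup C$ contributes $1/2$ at each end. An edge with just one end in $A\cup B\cup C$ contributes at most $1$. An edge between $A$ and $B$ contributes $2$. So $S\le m+e(A,B)$, where $e(A,B)$ is the number of edges of the last kind.

As $H$ is thin, at least $(a-h)_+$ vertices of $A$ have at most $h$ neighbours in $N(v)$. Each of these has at least $(b-h)_+$ non-neighbours in $B$. Thus $e(A,B)\le ab-(a-h)_+(b-h)_+$, and the claim follows.
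\end{poc}

Put $p=\Delta-a$ and $q=\Delta-b$. Since $a+c=d(u)\le\Delta$, these are integers with $0\le c\le p\le q\le\Delta$. Using $h=\Delta-g$, we have $a-h=g-p$ and $b-h=g-q$, and also
\begin{align*}
(\Delta+g)(a+b)-ab-(2\Delta^2-h^2)&=(g-p)(g-q)-2pq,\\
c\,(\Delta+g-a-b/2)=c\,(g-\Delta/2+p+q/2)&\le p(1+3q)/2.
\end{align*}
Therefore Claim~\ref{clm:edges} gives
\[E\le R-\tfrac12p(q-1),\qquad\text{where }R=(g-p)(g-q)-(g-p)_+(g-q)_+.\]
If $p\le g$, then $R\le0$, while $p(q-1)\ge0$ because either $p=0$ or $q\ge1$. If $p>g$, then $0<p-g\le p/2$ and $0<q-g\le q-1$, so $R=(p-g)(q-g)\le p(q-1)/2$. In both cases \eqref{eq:goal} holds, which completes the induction.

Finally, $e(H)\le\Delta\abs H/2$ gives $\Psi(H)\ge(3\Delta-2h)\abs H/(4\Delta^2-2h^2)$. This is at least $2\abs H/(3\Delta+h)$, because
\[(3\Delta+h)(3\Delta-2h)-2(4\Delta^2-2h^2)=(\Delta-h)(\Delta-2h)\ge0.\qedhere\]
\end{proof}

It remains to show that a minimal counterexample to Theorem~\ref{thm:main} would be thin.

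\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a counterexample with $\abs G+e(G)$ as small as possible, and put $n=\abs G$ and $x=\exc_k(G)$. Since $\exc_k$ does not increase on passing to a subgraph, we have
\begin{equation}\label{eq:min}
k\eta(G)<n-x,\qquad\text{but}\qquad k\eta(H)\ge\abs H-x\ \text{ for every proper subgraph $H$ of $G$.}
\end{equation}
By Lemma~\ref{lem:eta}(a), $G$ is non-empty and has no isolated vertex. It is connected, by Lemma~\ref{lem:eta}(b) and the additivity of $\exc_k$. It is not a complete bipartite graph, as otherwise $n-x\le k\le k\eta(G)$.

For every edge $e$, \eqref{eq:min} shows that $\eta(G-e)>\eta(G)$. So Lemma~\ref{lem:eta}(c) gives
\begin{equation}\label{eq:drop}
\eta(G)\ge\eta(G*e)+1.
\end{equation}

\begin{claim}\label{clm:one}
Every vertex has degree greater than $h$, and any two adjacent vertices have at most $h$ common neighbours.
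\end{claim}

\begin{poc}
Let $e=uv$ be an edge and $X=N(u)\cup N(v)$. By \eqref{eq:min} and \eqref{eq:drop}, we have $n-x>k+(n-\abs X)-x$, so $\abs X>k\ge\Delta+h$. Hence $d(u)\ge\abs X-\Delta>h$, and
\[\abs{N(u)\cap N(v)}\le2\Delta-\abs X\le\Delta-h-1\le h.\qedhere\]
\end{poc}

Taking a second step of the recursion tells us about the vertices outside $N(u)\cup N(v)$.

\begin{claim}\label{clm:two}
If $uv$ is an edge and $w\notin N(u)\cup N(v)$, then $w$ has at most $h$ neighbours in $N(u)\cup N(v)$.
\end{claim}

\begin{poc}
Let $H_0=G*uv$, and let $e_1,\ldots,e_\delta$ be the edges of $H_0$ at $w$. Put $H_i=H_{i-1}-e_i$ for $1\le i\le\delta$. By \eqref{eq:drop}, $\eta(H_0)$ is finite, whereas $\eta(H_\delta)=\infty$ because $w$ is isolated in $H_\delta$. Applying Lemma~\ref{lem:eta}(c) to $H_0,\ldots,H_{\delta-1}$ in turn, we find an $i$ for which $H'=H_{i-1}*e_i$ satisfies $\eta(H_0)\ge\eta(H')+1$.

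At most $2\Delta$ vertices are deleted in passing from $G$ to $H_0$, and at most $\delta+\Delta$ more in passing to $H'$. So by \eqref{eq:min} and \eqref{eq:drop},
\[n-x>k\eta(G)\ge2k+k\eta(H')\ge2k+(n-3\Delta-\delta)-x.\]
Thus $\delta>2k-3\Delta\ge h$. It follows that $w$ has at most $\Delta-h-1\le h$ neighbours in $N(u)\cup N(v)$.
\end{poc}

Say that two vertices are \textit{twins} if they have the same neighbourhood. This is an equivalence relation.

\begin{claim}\label{clm:twins}
Any two vertices with more than $h$ common neighbours are twins, and every class of twins has at most $h$ vertices.
\end{claim}

\begin{poc}
Let $u$ and $w$ be distinct vertices with more than $h$ common neighbours. They are non-adjacent by Claim~\ref{clm:one}. If they are not twins, then by symmetry we may assume that there is a vertex $v\in N(u)\setminus N(w)$. Now $w$ lies outside $N(u)\cup N(v)$ but has more than $h$ neighbours in $N(u)$, contrary to Claim~\ref{clm:two}.

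Next suppose that a class $A$ of twins has more than $h$ vertices, and let $B$ be their common neighbourhood. By the first statement, the vertices of $B$ are twins of one another; let $A'\supseteq A$ be their neighbourhood. We have $\abs B>h$ by Claim~\ref{clm:one}, so the vertices of $A'$ are twins too, and $A'=A$. Hence $A\cup B$ induces a complete bipartite component of $G$. This is impossible, as $G$ is connected and not complete bipartite.
\end{poc}

Claim~\ref{clm:twins} shows that $G$ is thin. By Proposition~\ref{prop:thin}, $\eta(G)\ge2n/(3\Delta+h)\ge n/k$, which contradicts \eqref{eq:min}.
\end{proof}

\section{Matching lower bound constructions}\label{sec:lower}

Both constructions are disjoint unions of copies of a single graph. The blocks are built up by the following operation, which is the construction method of Haxell and Wdowinski~\cite{HW2} in the form that we need.

\begin{lemma}\label{lem:join}
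Let $F$ be a graph with blocks $Q_0,\ldots,Q_s$ and no independent transversal. Let $k$ be a positive integer and put $d=\sum_{i=1}^s(k-\abs{Q_i})_+$. Let $G$ be a partitioned graph with no independent transversal, and let $R$ be one of its blocks, with $\abs R\ge d$. Then the disjoint union of $G$ and $F$ has a partition with no independent transversal, consisting of the blocks of $G$ other than $R$, together with $s$ blocks of size at least $k$ and one block of size $\abs R+\abs{Q_0}-d$.
\end{lemma}

\begin{proof}
For $1\le i\le s$, move $(k-\abs{Q_i})_+$ vertices of $R$ into $Q_i$, and move the rest of $R$ into $Q_0$. Suppose that $T$ is an independent transversal of the new partition. If $T$ avoids $R$, then it contains an independent transversal of $F$. Otherwise one vertex of $T\cap R$, together with the vertices of $T$ in the other blocks of $G$, forms an independent transversal of $G$. Both cases are impossible.
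\end{proof}

Our first example is essentially known; for $k=2\Delta-1$ it has the parameters of the construction in~\cite{ST06}. We include the proof because we need the exact number of components.

\begin{proposition}\label{prop:biclique}
Let $a$ and $b$ be positive integers and $k=a+b-1$. Then the disjoint union of $k$ copies of $K_{a,b}$ has a partition into blocks of size at least $k$ with no independent transversal.
\end{proposition}

\begin{proof}
Start with one copy of $K_{a,b}$, whose two sides are the blocks. Apply Lemma~\ref{lem:join} with $F=K_{a,b}$, $\abs{Q_0}=a$ and $\abs{Q_1}=b$, so that $d=a-1$. This replaces a block of size $r\ge a$ by a block of size $k$ and a block of size $r+1$. After $k-a$ applications, the original block of size $a$ has been replaced by blocks of size $k$. Symmetrically, $k-b$ further applications deal with the original block of size $b$. The number of copies used is $1+(k-a)+(k-b)=k$.
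\end{proof}

The second example is responsible for the constant $7/4$. When $\Delta=2$ it is a union of $7$-cycles, and belongs to the exceptional family found in~\cite{AHHS15}.

\begin{proposition}\label{prop:seven}
For every $\Delta\ge2$ and every positive integer $k<k_\Delta$, there is a triangle-free graph of maximum degree $\Delta$, with no biclique on more than $\lceil3\Delta/2\rceil$ vertices, which has a partition into blocks of size at least $k$ with no independent transversal.
\end{proposition}

\begin{proof}
Let $F$ consist of independent sets $X_0,\ldots,X_6$, with all edges between $X_i$ and $X_{i+1}$ for each $i$ modulo $7$. The sets $X_0$, $X_1$ and $X_4$ have size $g$, and the other four have size $h$. Our graph will be a disjoint union of copies of $F$, so it is triangle-free. We check the other requirements in turn.

\textbf{Maximum degree.} No two of the indices $0,1,4$ differ by $2$ modulo $7$. So $\abs{X_{i-1}}+\abs{X_{i+1}}\le g+h=\Delta$ for all $i$, with equality for $i=1$.

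\textbf{Bicliques.} Two distinct vertices of a $7$-cycle have at most one common neighbour. So every biclique of $F$ has a side inside a single $X_i$, and hence has at most $g+\Delta=\lceil3\Delta/2\rceil$ vertices.

\textbf{No independent transversal.} Partition $F$ into the blocks
\[Q_0=X_1\cup X_3,\qquad Q_1=X_4\cup X_6,\qquad Q_2=X_0\cup X_2\cup X_5,\]
of sizes $\Delta$, $\Delta$ and $\Delta+h$. A vertex of $X_2$ is adjacent to all of $Q_0$, and a vertex of $X_5$ to all of $Q_1$. So an independent transversal would have to meet $X_0$. It would then meet both $X_3$ and $X_4$, which is impossible.

\textbf{Block sizes.} Since $k<k_\Delta$, we have $2k\le3\Delta+h-1$. The quantity $d=(k-\Delta)_++(k-\Delta-h)_+$ equals $2k-2\Delta-h$ if $k\ge\Delta+h$, and is less than $h$ otherwise. In either case $d\le\Delta-1$. So Lemma~\ref{lem:join} replaces any block of size $r\ge\Delta$ by two blocks of size at least $k$ and one block of size at least $r+1$. Starting from $F$ and repeating this while some block has fewer than $k$ vertices, we reach the required partition after finitely many steps.
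\end{proof}

\section{Consequences for clique stability}\label{sec:cliques}

As in~\cite{CHK}, let $\vs_\omega(G)$ be the least size of a vertex set whose removal reduces the clique number of $G$, and let $\ivs_\omega(G)$ be the least size of an independent set which does so, if there is one. King's argument~\cite{King11} shows that the two are equal when $\omega(G)>\frac23(\Delta(G)+1)$; see~\cite{CHK}. When the maximum cliques are disjoint, we can say what must go wrong in a linear range below this threshold. Write $G^\times$ for the graph on the union of the maximum cliques which keeps only the edges between different cliques.

\begin{corollary}\label{cor:cliques}
Let $G$ be a graph whose maximum cliques are pairwise disjoint, with $\omega(G)\ge\frac7{11}(\Delta(G)+1)$. If $G^\times$ has no biclique on more than $\omega(G)$ vertices, then $\ivs_\omega(G)$ exists and equals $\vs_\omega(G)$.
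\end{corollary}

\begin{proof}
Write $\omega=\omega(G)$ and $D=\Delta(G)+1-\omega$. Then $G^\times$ has maximum degree at most $D$, and $\omega\ge7D/4$. Take the maximum cliques as blocks. As $\vs_\omega(G)$ is the number of blocks, it suffices to find an independent transversal of $G^\times$. This is trivial if $D=0$. Otherwise, Theorem~\ref{thm:main} with $D$ in place of $\Delta$ gives $\eta(H)\ge\abs H/\omega$ for every subgraph $H$ of $G^\times$, and Theorem~\ref{thm:hall} applies.
\end{proof}

\begin{remark}
The constant $7/11$ cannot be lowered. Let $D\ge8$ be divisible by $4$, and put $k=7D/4-1$. Take the graph of Proposition~\ref{prop:seven} with maximum degree $D$, delete vertices so that every block has size exactly $k$, and make each block a clique. Call the result $G$. Since the original graph is triangle-free, a clique of $G$ meets at most two blocks, and one which meets two blocks has at most $3D/2<k$ vertices. So the maximum cliques are exactly the blocks, and $G^\times$ has no biclique on more than $k$ vertices, but no independent set meets every maximum clique. Moreover, $\omega(G)/(\Delta(G)+1)\ge k/(k+D)$, which tends to $7/11$.
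\end{remark}

\section{Putting the pieces together}\label{sec:wrapup}

\begin{proof}[Proof of Theorem~\ref{thm:summary}]
For the first part, suppose that there is no independent transversal. By Theorem~\ref{thm:hall}, some $j\ge1$ blocks induce a graph $H$ with $\eta(H)\le j-1$. As $\abs H\ge jk$, Theorem~\ref{thm:main} gives
\[\exc_k(H)\ge\abs H-k\eta(H)\ge k.\]
Take a family of bicliques attaining $\exc_k(H)$ and discard those with at most $k$ vertices.

For the second part, choose positive integers $a,b\le\Delta$ with $a+b=k+1$, and use Proposition~\ref{prop:biclique}. In that graph the only bicliques on more than $k$ vertices are the $k$ components, each of which contributes $1$ to the sum.

For the third part, the first part with $k=\max\{\beta,k_\Delta\}$ gives $f(\Delta,\beta)\le\max\{\beta,k_\Delta\}$. Proposition~\ref{prop:biclique}, with $a,b\le\Delta$ and $a+b=\beta$, gives $f(\Delta,\beta)\ge\beta$. Since $\beta\ge\lceil3\Delta/2\rceil$, Proposition~\ref{prop:seven} gives $f(\Delta,\beta)\ge k_\Delta$.
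\end{proof}

Two problems are left untouched. The argument does not determine $f(\Delta,\beta)$ for $\beta<3\Delta/2$. It also produces one transversal rather than a partition into transversals, so it does not settle the strong colouring conjecture, which asks for such a partition when all blocks have size $2\Delta$. Theorem~\ref{thm:summary} suggests asking more: does such a partition exist whenever all blocks have size $k\ge k_\Delta$ and no biclique has more than $k$ vertices?

\end{document}
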